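\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pc}{P_{\textnormal{c}}}
\newcommand{\Hb}{H_{\textnormal{b}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{The State-Dependent Semideterministic\\ Broadcast Channel with Many Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the capacity region of a state-dependent broadcast channel with any
number of receivers, all but one of which observe deterministic functions of the
input and the state. The transmitter knows the states noncausally. At every
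rate-tuple outside this region we find the exact exponent with which the best
probability of correct decoding decays. Neither the region nor the exponent
changes if the deterministic receivers are told the states and the message of
the remaining receiver.

We also show that the natural single-letter formula for a common message is
false, already for two receivers.
\end{abstract}

\section{Introduction}

Lapidoth and Wang \cite{LW} found the capacity region of the two-receiver
broadcast channel that has one deterministic output and whose states are known
noncausally to the transmitter. Here we allow any number $K\ge0$ of
deterministic outputs. We determine the capacity region, and also how fast the
probability of correct decoding vanishes outside it.

All alphabets are finite, and logarithms are to base two. When the input is $x$
and the state is $S$, the deterministic receivers observe
\begin{subequations}\label{eq:channel}
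\begin{equation}
  Y_k=f_k(x,S),\qquad k\in\K\triangleq\{1,\ldots,K\},
\end{equation}
and the nondeterministic receiver observes $Z$, where
\begin{equation}
  \Pr[Z=z|X=x,S=s]=W(z|x,s).
\end{equation}
\end{subequations}
The channel is memoryless, and the states are independent and identically
distributed (IID) according to $P_S$.

Each receiver $j\in\K\cup\{z\}$ wants a private message $M_j$. In a code of
block-length $n$ and rates $\R=(R_1,\ldots,R_K,R_z)\ge0$, the messages are
independent and $M_j$ is uniform over $N_j=\lceil2^{nR_j}\rceil$ values. The input
sequence is a function of the messages and of the whole state sequence. Let
$\Pc(n,\R)$ be the maximum, over such codes, of the probability that all receivers
decode correctly. (Randomization cannot increase it.) The \emph{capacity region}
is the closure of the set of $\R$ for which $\Pc(n,\R)\to1$.

For a set $\A$ of receivers we write $R(\A)=\sum_{j\in\A}R_j$, and for
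$\A\subseteq\K$ we write $Y_\A=(Y_k)_{k\in\A}$. Under a joint distribution $Q$ of
$(S,U,X,Z)$, where $U$ is a finite auxiliary random variable, $Y_k$ always stands
for $f_k(X,S)$. We call $Q$ \emph{admissible} if
\begin{equation}
  Q(s,u,x,z)=P_S(s)\,Q_{UX|S}(u,x|s)\,W(z|x,s).
\end{equation}

\begin{theorem}\label{thm:capacity}
A rate-tuple $\R\ge0$ is in the capacity region of the channel \eqref{eq:channel}
if, and only if, under some admissible distribution
\begin{subequations}\label{eq:main}
\begin{align}
  R(\A)&\le H(Y_\A|S)\label{eq:maina}\\
  R(\A)+R_z&\le H(Y_\A|S)+I(U;Z)-I(U;S,Y_\A)\label{eq:mainb}
\end{align}
\end{subequations}
for every $\A\subseteq\K$, including $\A=\emptyset$. The region is the same if
every deterministic receiver is also given the state sequence and $M_z$.
\end{theorem}

For $K=1$ this recovers \cite[Theorem~1]{LW}. To describe what happens outside
the region, let $Q$ be any joint distribution of $(S,U,X,Z)$. Let $\Delta(\R,Q)$ be
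the largest value of the left-hand side minus the right-hand side among all the
inequalities \eqref{eq:main}, evaluated under $Q$. It is nonnegative, by
\eqref{eq:maina} with $\A=\emptyset$. Let
\begin{equation}\label{eq:D}
  D(Q)\triangleq D\bigl(Q\,\big\|\,P_S\,Q_{UX|S}\,W\bigr)
  =\E[\ell(S,X,Z)]-H(S)-H(Z|S,U,X),
\end{equation}
where $\ell(s,x,z)\triangleq-\log\bigl(P_S(s)W(z|x,s)\bigr)$. Thus $D(Q)=0$ exactly
when $Q$ is admissible. Finally, let
\begin{equation}\label{eq:F}
  F(\R)\triangleq\inf_Q\,\bigl\{D(Q)+\Delta(\R,Q)\bigr\}.
\end{equation}

\begin{theorem}\label{thm:exponent}
For every $\R\ge0$,
\begin{equation}\label{eq:exponent}
  \Pc(n,\R)\le2^{-nF(\R)}\quad\text{for all }n,
  \qquad\text{and}\qquad
  \lim_{n\to\infty}-\frac1n\log\Pc(n,\R)=F(\R).
\end{equation}
The exponent $F(\R)$ is positive exactly when $\R$ is outside the capacity
region. All this remains true if every deterministic receiver is also given the
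state sequence and $M_z$.
\end{theorem}

\begin{IEEEproof}[Proof of Theorems~\ref{thm:capacity} and~\ref{thm:exponent}]
The direct parts are in Section~\ref{sec:direct} and the converses in
Section~\ref{sec:converse}.
\end{IEEEproof}

Both characterizations are computable:

\begin{proposition}\label{prp:cardinality}
One may assume $|\set U|\le|\set X||\set S|+2^K-1$ in Theorem~\ref{thm:capacity}
and $|\set U|\le|\set X||\set S||\set Z|+2^K$ in \eqref{eq:F}. The set of
rate-tuples described in Theorem~\ref{thm:capacity} is closed, and the infimum in
\eqref{eq:F} is attained.
\end{proposition}
\begin{IEEEproof}
This is shown in Appendix~\ref{app:cardinality}.
\end{IEEEproof}

Since the bound in \eqref{eq:exponent} holds at every block-length, it also shows
that tolerating a fixed error probability below one gains at most $O(n^{-1/2})$
in rate:

\begin{proposition}\label{prp:finite}
If $\Pc(n,\R)\ge\gamma>0$, then the $\ell_1$-distance from $\R$ to the capacity
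region is at most $\eta+8\log(e|\set X||\set S||\set Z|)\sqrt\eta$, where
$\eta=\frac1n\log\frac1\gamma$.
\end{proposition}
\begin{IEEEproof}
This is shown in Appendix~\ref{app:finite}.
\end{IEEEproof}

Without states, the case $K=1$ of Theorem~\ref{thm:capacity} is due to Marton
\cite{Marton} and to Gel'fand and Pinsker \cite{GPBC}, and the fully deterministic
case is classical \cite{Pinsker,EK}. Bracher and Wigger \cite{BW} showed, for $K=1$
and no states, that revealing $M_z$ to the deterministic receiver does not help.
With states, $K=0$ is the Gel'fand-Pinsker theorem \cite{GP}, and special cases of
$K=1$ were solved in \cite{KFM} before \cite{LW}. Hajizadeh and Hodtani \cite{HH}
treated three-receiver channels with states and deterministic outputs whose
receivers are ordered, e.g., in the less-noisy sense. Theorem~\ref{thm:capacity}
assumes no ordering, and for $K\ge2$ we know of no earlier proof even without
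states. Allowing a second nondeterministic receiver would include the general
two-receiver broadcast channel, for which Marton's bound is now known not to be
tight \cite{HLL}.

For one receiver and no states, Theorem~\ref{thm:exponent} is the result of
Arimoto \cite{Arimoto} and of Dueck and K\"orner \cite{DK}. For the
Gel'fand-Pinsker channel, Tyagi and Narayan \cite{TN} proved the strong converse
and Oohama \cite{Oohama} gave a positive lower bound on the exponent. The converse
in \cite{LW} is a weak one. To our knowledge the exact exponent is new already for
$K=0$ and $K=1$.

Our converse begins by conditioning on correct decoding. This is the
change-of-measure method of Gu and Effros \cite{GE} and of Tyagi and Watanabe
\cite{TW}, which has led to exact exponents in source coding \cite{TakW,Wat}. It
leaves us with $2^K$ auxiliary random variables, one for each inequality
\eqref{eq:mainb}. For $K=1$ Lapidoth and Wang meet two such variables and observe
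that one of them, which one depending on the code, serves in both inequalities.
Our main step (Lemma~\ref{lem:merge}) extends their observation: a suitable
\emph{random mixture} of the $2^K$ variables serves in all the inequalities.

One would also like to add a common message. For $K=1$ there is an obvious
candidate for the capacity region, the inner bound of \cite{KFM}, which is tight if
either the states or the common message is absent. We show that it is not tight
when both are present (Theorem~\ref{thm:common}). We do not determine the capacity
region with a common message.

Sections~\ref{sec:direct} and~\ref{sec:converse} contain the proofs of the two
theorems above. Section~\ref{sec:example} evaluates the capacity region of a
binary channel, and Section~\ref{sec:common} treats the common message.

\section{Direct Part}\label{sec:direct}

Fix a distribution $Q$ with $D(Q)<\infty$. Put $V_k=Y_k$ and $\theta_k=0$ for
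$k\in\K$, and put $V_z=U$ and $\theta_z=H(U|Z)$. The right-hand side of
\eqref{eq:mainb} equals $H(U,Y_\A|S)-H(U|Z)$, so
\begin{equation}\label{eq:g}
  \Delta(\R,Q)=\max_{\I\subseteq\K\cup\{z\}}\bigl\{R(\I)-g(\I)\bigr\},
  \qquad g(\I)\triangleq H(V_\I|S)-\sum_{j\in\I}\theta_j.
\end{equation}
We first treat rates with $\Delta(\R,Q)=0$ and then reduce all other rates to
these.

\subsection{Rates that satisfy the constraints}

\begin{lemma}\label{lem:code}
Let $\Delta(\R,Q)=0$ and $\delta>0$. There are codes of rates
$\max\{R_j-2\delta,0\}$ whose probability of correct decoding is at least
$2^{-n(D(Q)+o(1))}$, and tends to one if $Q$ is admissible.
\end{lemma}

\begin{IEEEproof}
We use Marton and Gel'fand-Pinsker binning \cite{Marton,GP,SS}. Let
$\J=\{j\colon R_j>2\delta\}$. The other receivers have a single possible message
and never err.

Call a state sequence $\vect s$ \emph{typical} if its type is within $n^{-1/3}$ of
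$Q_S$ and is supported where $Q_S$ is positive. (Distances between distributions
are $\ell_1$-distances.) For each typical $\vect s$, round $Q_{UX|S}$ to a
conditional type without enlarging its support, and let $\set T(\vect s)$ be the
set of pairs $(\vect u,\vect x)$ of this conditional type given $\vect s$. Each
such pair determines sequences $\vect v_z=\vect u$ and
$\vect v_k=f_k(\vect x,\vect s)$. Let $\set T_\I(\vect s)$ be the set of resulting
tuples $(\vect v_j)_{j\in\I}$. It is a conditional type class, so, uniformly over
typical $\vect s$,
\begin{equation}\label{eq:size}
  |\set T_\I(\vect s)|=2^{n(H(V_\I|S)+o(1))}.
\end{equation}

\textbf{Codebook:} For each $j\in\J$ and each message $m_j$, form a bin by
including every sequence of $\set V_j^n$ with probability
\begin{equation}
  p_j=2^{-n(R_j+\theta_j-\delta)}.
\end{equation}
All inclusions, in all bins, are independent.

\textbf{Encoder:} If $\vect s$ is typical, take the first
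$(\vect u,\vect x)\in\set T(\vect s)$, in some fixed order, for which $\vect v_j$
lies in the bin of $m_j$ for every $j\in\J$. Send $\vect x$. If $\vect s$ is
atypical or no such pair exists, the encoder fails and uses a fixed pair.

\textbf{Deterministic decoders:} Receiver $k$ outputs the message whose bin
contains $\vect y_k$, if there is exactly one.

\textbf{Nondeterministic decoder:} Say that $\vect u$ \emph{matches} $\vect z$ if
their joint type is within $n^{-1/4}$ of $Q_{UZ}$. Output the message whose bin
contains a sequence matching $\vect z$, if there is exactly one.

We first analyze this scheme in an auxiliary experiment, where the states are IID
according to $Q_S$ and $Z_i$ is drawn according to
$Q_{Z|SUX}(\cdot|s_i,u_i,x_i)$.

\textbf{Encoder fails.} The state sequence is typical with probability tending to
one. Fix a typical $\vect s$, and let $L$ count the tuples in $\set T_\J(\vect s)$
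all of whose components lie in the required bins. Then
$\E[L]=|\set T_\J(\vect s)|\prod_{j\in\J}p_j$. Two tuples with no common component
contribute independent terms to $L$. By permutation symmetry, a given tuple agrees
on $\I\subseteq\J$ with $|\set T_\J(\vect s)|/|\set T_\I(\vect s)|$ tuples. Grouping
pairs of tuples by the set on which they agree, we obtain
\begin{equation}
  \Pr[L=0]\le\frac{\operatorname{Var}(L)}{\E[L]^2}
  \le\sum_{\emptyset\ne\I\subseteq\J}\frac1{|\set T_\I(\vect s)|\prod_{j\in\I}p_j}
  \le2^{K+1}\,2^{-n(\delta-o(1))},
\end{equation}
where the last step uses \eqref{eq:size} and $R(\I)\le g(\I)$.

\textbf{A decoder errs.} Suppose that the encoder succeeds. Then each $\vect y_k$,
$k\in\J\cap\K$, is in the correct bin. By Chebyshev's inequality, with probability
tending to one the type of $(\vect s,\vect u,\vect x,\vect z)$ is within $n^{-1/4}$
of $Q$, and then $\vect u$ matches $\vect z$. The bins of the messages that were
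not sent are independent of the channel outputs, and at most
$2^{n(\theta_z+o(1))}$ sequences match a given $\vect z$. The probability that a
wrong bin passes the test of Receiver $j$ is therefore at most
\begin{equation}
  \bigl\lceil2^{n(R_j-2\delta)}\bigr\rceil\,p_j\,2^{n(\theta_j+o(1))}
  =2^{-n(\delta-o(1))}.
\end{equation}

We can thus fix codebooks for which the following event has auxiliary probability
tending to one: the encoder succeeds, all decoders are correct, and the type of
$(\vect s,\vect u,\vect x,\vect z)$ is within $n^{-1/4}$ of $Q$ and is supported
where $Q$ is positive. Now use these codes on the true channel. For each outcome
in the event, the ratio of its true probability to its auxiliary probability is
\begin{equation}
  \prod_{i=1}^n\frac{P_S(s_i)\,W(z_i|x_i,s_i)}{Q_S(s_i)\,Q_{Z|SUX}(z_i|s_i,u_i,x_i)}
  =2^{-n(D(Q)+o(1))},
\end{equation}
and it equals one if $Q$ is admissible. Summing over the event proves the lemma.
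\end{IEEEproof}

Taking $Q$ admissible and letting $\delta\downarrow0$ proves the direct part of
Theorem~\ref{thm:capacity}.

\subsection{Arbitrary rates}

The next lemma adapts a standard argument for polymatroids \cite{Edmonds} to the
function $g$, which need not be monotone.

\begin{lemma}\label{lem:reduce}
For every $\R\ge0$ there are $\R'$ and $Q'$ such that $0\le\R'\le\R$,
\begin{equation}
  \sum_j(R_j-R_j')\le\Delta(\R,Q),\qquad\Delta(\R',Q')=0,\qquad D(Q')\le D(Q).
\end{equation}
\end{lemma}

\begin{IEEEproof}
The function $g$ is submodular, and $g(\emptyset)=0$. Among the real vectors
$\vect r\le\R$ that satisfy $r(\I)\le g(\I)$ for all $\I$, choose one with the
largest sum. Call $\I$ \emph{tight} if $r(\I)=g(\I)$. If $\I$ and $\I'$ are tight,
then so is their union, because
\[
  r(\I\cup\I')\ge g(\I)+g(\I')-g(\I\cap\I')\ge g(\I\cup\I').
\]
Let $\I^*$ be the largest tight set. For $j\notin\I^*$ we have $r_j=R_j$, since
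otherwise $r_j$ could be increased. Hence
\[
  \sum_j(R_j-r_j)=R(\I^*)-g(\I^*)\le\Delta(\R,Q).
\]

Put $R_j'=\max\{r_j,0\}$. Suppose that $z\notin\I$ or $r_z\ge0$, and let $\I^-$ be
obtained from $\I$ by deleting every $k\in\K$ with $r_k<0$. Deleting elements of
$\K$ cannot increase $g$, so
\[
  R'(\I)=r(\I^-)\le g(\I^-)\le g(\I).
\]
If $r_z\ge0$, we can therefore take $Q'=Q$. If $r_z<0$, then $R_z'=0$, and we obtain
$Q'$ from $Q$ by making $U$ constant. This turns \eqref{eq:mainb} into
\eqref{eq:maina} and, by \eqref{eq:D}, does not increase $D$.
\end{IEEEproof}

Apply Lemma~\ref{lem:code} to $(\R',Q')$, and then enlarge the message sets to the
rates $\R$, sending an arbitrary sequence whenever one of the added messages
occurs. All messages fall in the original sets with probability at least
$2^{-n(\Delta(\R,Q)+2(K+1)\delta+o(1))}$. Since $\delta$ and $Q$ are arbitrary,
\begin{equation}\label{eq:limsup}
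  \limsup_{n\to\infty}-\frac1n\log\Pc(n,\R)\le F(\R).
\end{equation}

\section{Converse Part}\label{sec:converse}

Let the deterministic receivers know $S^n$ and $M_z$. Consider a code of
block-length $n$ and rates $\R$ whose probability of correct decoding is
$2^{-nE}>0$. We shall construct a distribution $Q$ with $D(Q)+\Delta(\R,Q)\le E$.

Write $M$ for the tuple of all messages. \emph{In this section all random
variables have their conditional law given that all receivers decode correctly.}
Under this law the states need not be IID or independent of $M$. We use only
three functional relations: $X^n$ and all deterministic outputs are functions of
$(M,S^n)$; $M_z$ is a function of $Z^n$; and $M_k$ is a function of
$(Y_k^n,S^n,M_z)$.

Let $T$ be uniform over $\{1,\ldots,n\}$ and independent of everything else, and
put $(S,X,Z)=(S_T,X_T,Z_T)$. Conditioning multiplies the probability of each
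remaining outcome by $2^{nE}$. Taking the expected logarithm of this ratio gives
\begin{equation}
  nE=\sum_j\log N_j+n\,\E[\ell(S,X,Z)]-H(M,S^n,Z^n).
\end{equation}
With
\begin{equation}\label{eq:d}
  d\triangleq\E[\ell(S,X,Z)]-H(S)-\frac1nH(Z^n|M,S^n)
\end{equation}
this becomes
\begin{equation}\label{eq:Ed}
  n(E-d)=\sum_j\log N_j+nH(S)-H(M,S^n).
\end{equation}

Fix $\A\subseteq\K$. We bound $H(M,S^n)$ in two ways. The messages of the receivers
in $\A$ are determined by $(Y_\A^n,S^n,M_z)$, so
\begin{equation}\label{eq:start}
  H(M,S^n)\le\sum_{k\in\K\setminus\A}\log N_k+H(M_z)+H(S^n,Y_\A^n|M_z).
\end{equation}
First, the last two terms add up to at most $\log N_z+nH(S,Y_\A)$. By
\eqref{eq:Ed},
\begin{equation}\label{eq:first}
  E-d\ge R(\A)-H(Y_\A|S).
\end{equation}

For the second bound, define
\begin{equation}
  U_\A\triangleq\bigl(T,M_z,Z^{T-1},S_{T+1}^n,Y_{\A,T+1}^n\bigr)
\end{equation}
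and, for any random variable $U$,
\begin{equation}
  \phi(\A,U)\triangleq H(S,Y_\A|U)-H(Z|U).
\end{equation}
The right-hand side of \eqref{eq:mainb} can be written as
\begin{equation}\label{eq:rewrite}
  H(Z)-H(S)+\phi(\A,U).
\end{equation}
Abbreviating $(S_i,Y_{\A,i})$ by $O_i$, we have
\begin{align}
  H(M_z)+H(O^n|M_z)
  &=H(Z^n)+H(O^n|M_z)-H(Z^n|M_z)\label{eq:c1}\\
  &=H(Z^n)+\sum_{i=1}^n\bigl[H(Z^{i-1},O_i^n|M_z)-H(Z^i,O_{i+1}^n|M_z)\bigr]\label{eq:c2}\\
  &=H(Z^n)+\sum_{i=1}^n\bigl[H(O_i|M_z,Z^{i-1},O_{i+1}^n)-H(Z_i|M_z,Z^{i-1},O_{i+1}^n)\bigr]\label{eq:c3}\\
  &\le nH(Z)+n\,\phi(\A,U_\A).\label{eq:c4}
\end{align}
Here \eqref{eq:c1} holds because $Z^n$ determines $M_z$; \eqref{eq:c2} is a
telescoping sum (a form of Csisz\'ar's identity); \eqref{eq:c3} is the chain rule;
and \eqref{eq:c4} uses $H(Z^n)\le nH(Z)$. Combining this with \eqref{eq:Ed} and
\eqref{eq:start} yields
\begin{equation}\label{eq:second}
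  E-d\ge R(\A)+R_z-\bigl[H(Z)-H(S)+\phi(\A,U_\A)\bigr].
\end{equation}

The auxiliary random variable in \eqref{eq:second} depends on $\A$, whereas
\eqref{eq:main} calls for a single one. The next lemma provides it.

\begin{lemma}\label{lem:merge}
Let $(U_\A)_{\A\subseteq\K}$ be finite random variables, jointly distributed with
$(S,Y_\K,Z)$, such that $U_\A$ is a function of $U_\B$ whenever $\A\subseteq\B$.
Suppose that, for some real $c$,
\[
  \phi(\A,U_\A)\ge c+R(\A)\qquad\text{for all }\A\subseteq\K.
\]
Then there is a random subset $\Theta$ of $\K$, independent of all these variables,
such that $U=(\Theta,U_\Theta)$ satisfies
\[
  \phi(\A,U)\ge c+R(\A)\qquad\text{for all }\A\subseteq\K.
\]
\end{lemma}

\begin{IEEEproof}
The matrix $\Lambda(\A,\B)\triangleq\phi(\A,U_\B)-c-R(\A)$ has a nonnegative
diagonal. We seek a law $\pi$ for $\Theta$ with
$\sum_\B\pi(\B)\Lambda(\A,\B)\ge0$ for all $\A$. By the minimax theorem for matrix
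games, it suffices to find, for each distribution $\mu$ on the subsets of $\K$, a
distribution $\pi$ with
\begin{equation}\label{eq:game}
  \sum_{\A,\B}\mu(\A)\,\pi(\B)\,\Lambda(\A,\B)\ge0.
\end{equation}

Let $\lambda_k=\sum_{\A\ni k}\mu(\A)$, and relabel the receivers so that
$\lambda_1\ge\cdots\ge\lambda_K$. With $\lambda_0=1$ and $\lambda_{K+1}=0$, let
\[
  \pi(\{1,\ldots,k\})=\lambda_k-\lambda_{k+1},\qquad k=0,\ldots,K.
\]
Then $\pi$ is supported on a chain of sets and, like $\mu$, includes $k$ with
probability $\lambda_k$. In particular, $R(\A)$ has the same mean under $\mu$ and
$\pi$. As in the proof of Shearer's inequality, the chain rule and further
conditioning give, for every $\B$,
\[
  \sum_\A\mu(\A)H(Y_\A|S,U_\B)
  \ge\sum_{k=1}^K\lambda_kH(Y_k|Y_1,\ldots,Y_{k-1},S,U_\B)
  =\sum_\A\pi(\A)H(Y_\A|S,U_\B).
\]
The remaining terms of $\Lambda(\A,\B)$ do not depend on $\A$. Hence the left-hand
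side of \eqref{eq:game} is at least
\begin{equation}\label{eq:symmetric}
  \sum_{\A,\B}\pi(\A)\pi(\B)\Lambda(\A,\B)
  =\frac12\sum_{\A,\B}\pi(\A)\pi(\B)\bigl[\Lambda(\A,\B)+\Lambda(\B,\A)\bigr].
\end{equation}
Any two sets in the support of $\pi$ are nested. If $\A\subseteq\B$, then
\[
  \Lambda(\A,\B)+\Lambda(\B,\A)-\Lambda(\A,\A)-\Lambda(\B,\B)
  =H(Y_\B|S,Y_\A,U_\A)-H(Y_\B|S,Y_\A,U_\B)\ge0,
\]
because $U_\A$ is a function of $U_\B$. Since the diagonal of $\Lambda$ is
nonnegative, so is every term on the right-hand side of \eqref{eq:symmetric}.
\end{IEEEproof}

By \eqref{eq:second}, the lemma applies with $c=R_z-(E-d)-H(Z)+H(S)$. Let $Q$ be
the law of $(S,U,X,Z)$ for the resulting $U$. Then \eqref{eq:first},
\eqref{eq:rewrite}, and the conclusion of the lemma give
\begin{equation}\label{eq:Deltabound}
  \Delta(\R,Q)\le E-d.
\end{equation}
Given $T=i$, the triple $(S,U_\A,X)$ is a function of $(M,S^n,Z^{i-1})$. Therefore
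\[
  H(Z|S,U_\A,X)\ge\frac1n\sum_{i=1}^nH(Z_i|M,S^n,Z^{i-1})=\frac1nH(Z^n|M,S^n)
\]
for every $\A$. Averaging over $\Theta$ shows that the same holds with $U$ in place
of $U_\A$. Comparing \eqref{eq:D} with \eqref{eq:d}, we obtain $D(Q)\le d$. Together
with \eqref{eq:Deltabound} this gives $F(\R)\le E$ and, in view of
\eqref{eq:limsup}, proves \eqref{eq:exponent}.

By Proposition~\ref{prp:cardinality}, $F(\R)=0$ exactly when some admissible $Q$
satisfies \eqref{eq:main}, and the set of such $\R$ is closed. Outside this set
$\Pc(n,\R)$ tends to zero. Theorems~\ref{thm:capacity} and~\ref{thm:exponent} are
now proved.

\section{An Example}\label{sec:example}

Let $K\ge1$, and let the input and the state be binary $K$-tuples, the state having
an arbitrary law. Let
\begin{equation}\label{eq:example}
  Y_k=x_k\oplus S_k,\quad k\in\K,\qquad\qquad
  Z=x_1\oplus\cdots\oplus x_K\oplus N,
\end{equation}
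where $N$ is Bernoulli($p$) noise. The case $K=1$ is the example of \cite{LW}.

\begin{proposition}
The capacity region of \eqref{eq:example} consists of the $\R\ge0$ that, for some
$\alpha\in[0,1/2]$ and $\beta=\alpha(1-p)+(1-\alpha)p$, satisfy
\begin{equation}\label{eq:exregion}
  R_k\le1\ \ (k\in\K),\qquad R_z\le1-\Hb(\beta),\qquad
  R(\K)+R_z\le K+\Hb(\alpha)-\Hb(\beta),
\end{equation}
where $\Hb$ is the binary entropy function.
\end{proposition}

\begin{IEEEproof}
Write $\bar X$ for the parity of $X$. The right-hand side of \eqref{eq:mainb} is
$H(Y_\A|U,S)+I(U;Z)-I(U;S)$.

For achievability, let $X$ be uniform and let $U$ be $\bar X$ flipped with
probability $\alpha$, with $(U,X)$ independent of $S$. Then $H(Y_\A|S)=|\A|$ and
$I(U;Z)=1-\Hb(\beta)$. Moreover, $H(Y_\A|U,S)$ is $|\A|$ for $\A\ne\K$ and
$K-1+\Hb(\alpha)$ for $\A=\K$. Thus \eqref{eq:main} reduces to
\eqref{eq:exregion}.

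For the converse, take any admissible distribution and define $\alpha$ by
$H(\bar X|U,S)=\Hb(\alpha)$. Then $H(Y_\K|U,S)\le K-1+\Hb(\alpha)$. Mrs.~Gerber's
Lemma \cite{EK} gives $H(Z|U,S)\ge\Hb(\beta)$, so $I(U;Z)\le1-\Hb(\beta)$. Hence
\eqref{eq:main} implies \eqref{eq:exregion}.
\end{IEEEproof}

\section{A Common Message}\label{sec:common}

Now let $K=1$, write $Y$ and $R_y$ for $Y_1$ and $R_1$, and add a message of rate
$R_0$ that both receivers must decode. For a law
$P_S\,P_{U_0U_yU_zX|S}\,W$ define
\begin{align*}
  \omega_y&=I(U_0;Y)-I(U_0;S),&\rho_y&=I(U_0,U_y;Y)-I(U_0,U_y;S),\\
  \omega_z&=I(U_0;Z)-I(U_0;S),&\rho_z&=I(U_0,U_z;Z)-I(U_0,U_z;S),
\end{align*}
and $\rho=\rho_y+\rho_z-I(U_y;U_z|U_0,S)$. Let $\set M$ be the convex closure of the
nonnegative triples that, for some such law, satisfy
\begin{subequations}\label{eq:inner}
\begin{align}
  R_0+R_y&\le\rho_y\\
  R_0+R_z&\le\rho_z\\
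  R_0+R_y+R_z&\le\rho-\max\{\omega_y,\omega_z\}\\
  2R_0+R_y+R_z&\le\rho.
\end{align}
\end{subequations}
This is the inner bound of Khosravi-Farsani and Marvasti \cite[Theorem~2]{KFM}. It
contains that of Steinberg and Shamai \cite{SS}; see also \cite{NEC} for the case
of a common message alone. On semideterministic channels it is tight when $R_0=0$
\cite{LW} and when there are no states \cite{GPBC,BW}.

\begin{theorem}\label{thm:common}
There is a channel \eqref{eq:channel} with $K=1$, in which $Y$ even determines $S$,
whose capacity region with a common message is strictly larger than $\set M$. On
this channel $(R_0,R_y,R_z)=(1/3,\,0,\,R^*-1/3)$ is in the capacity region, where
$R^*=25+7/18$, whereas every triple in $\set M$ of sum $R^*$ has $R_0<0.32$.
\end{theorem}

We need a continuity bound that does not depend on the alphabet of the
conditioning variable. Its proof is in Appendix~\ref{app:continuity}.

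\begin{lemma}\label{lem:continuity}
Let $P$ and $Q$ be laws of a finite pair $(A,B)$, where the alphabet of $A$ has $m$
elements. Then
\[
  |H_Q(A|B)-H_P(A|B)|\le2\log(em)\sqrt{D(Q\|P)}.
\]
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:common}]
\textbf{The channel.} Let $q=2^{25}$, so $R^*=\log q+7/18$. Each channel use
involves three bits $C=(C_1,C_2,C_3)$, some set by the state and the others by the
encoder. Let $G$ be uniform over $\{1,2,3\}$, and let $B$ be an independent bit of
entropy $5/18$. The state is
\[
  S=\begin{cases}(G,B,C_1)&\text{if }G=1\\(G,B,C_2)&\text{if }G=2\\
  (G,B,C_1,C_2)&\text{if }G=3,\end{cases}
\]
where, given $(G,B)$, the listed bits of $C$ are independent and uniform. The input
consists of three bits, which supply the components of $C$ that the state does not
set, and of an element $L$ of the field $\mathbb F_q$. We identify the 16 values of
$V=(C,B)$ with distinct elements of $\mathbb F_q$. The outputs are
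\[
  Y=\begin{cases}S&\text{if }G\ne3\\(S,C_3)&\text{if }G=3,\end{cases}
  \qquad\qquad Z=(\tilde C,\,A,\,AV+L).
\]
Here $\tilde C$ equals $C$ with probability $2/3$ and is erased otherwise, and $A$
is uniform over $\mathbb F_q$. The erasure and $A$ are independent of each other and
of the input and state.

Both $S$ and $Y$ are functions of $(G,V)$. They take 16 and 24 values, and under
every input law
\begin{equation}\label{eq:HS}
  H(S)=H(G)+\tfrac5{18}+\tfrac43,\qquad H(Y)\le H(S)+\tfrac13.
\end{equation}
The purpose of $AV+L$ is to force $V$ to be almost independent of $G$ at sum-rates
near $R^*$.

\textbf{A scheme over two channel uses.} Superimposing one Gel'fand-Pinsker code on
another achieves $(R_0,0,R_z)$ whenever $0\le R_0<\min\{\omega_y,\omega_z\}$ and
$0\le R_z<\rho_z-\omega_z$ \cite[Section~V]{SS}; these triples satisfy
\eqref{eq:inner} with $U_y$ constant. We apply this to the channel formed by two
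uses, marking the second use by primes.

Let $C,L,C',L'$ be uniform, and let these and $G,B,G',B'$ all be independent. The
states then have the right law, and the inputs are $(C,L)$ and $(C',L')$. Choose
\[
  U_0=\bigl(B,\ B',\ C_1'\oplus C_3,\ C_2'\oplus C_1\oplus C_2\oplus C_3,\
  C_3'\oplus C_1\bigr),\qquad U_z=(V,L,V',L').
\]
Given $U_0$, the triple $C$ is uniform, and $C'$ equals
$(C_3,\,C_1\oplus C_2\oplus C_3,\,C_1)$ up to a known shift. Any three of the four
bits $C_1,C_2,C_1',C_2'$ are then independent and determine $(C,C')$. The two states
contain at least three of these bits unless $G\ne3$ and $G'\ne3$. In that event,
which has probability $4/9$, they contain two, and $(Y,Y')=(S,S')$. Hence
\[
  H(S,S'|U_0)=H(Y,Y'|U_0)=2H(G)+\tfrac{23}9.
\]
The inequality in \eqref{eq:HS} is here an equality, so $I(U_0;S,S')=2/3$ and
$I(U_0;Y,Y')=4/3$.

Because $L$ and $L'$ are uniform, $(Z,Z')$ informs about $U_0$ only through
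$(\tilde C,\tilde C')$. It reveals three bits of $U_0$ if neither is erased, and
nothing otherwise. So $I(U_0;Z,Z')=4/3$, and $\omega_y=\omega_z=2/3$. Finally,
\[
  \rho_z=2\bigl[(2+\log q)-(\tfrac5{18}+\tfrac43)\bigr]=2R^*.
\]
Dividing by two shows that $(1/3,0,R^*-1/3)$ is in the capacity region.

\textbf{The single-letter bound.} Let a triple of sum $\Sigma$ satisfy
\eqref{eq:inner}. Put $U=(U_0,U_z)$ and
\[
  \Gamma\triangleq\rho_z+H(Y|U,S)=I(U;Z)+H(Y|U)-H(S).
\]
Since $Y$ determines $S$, we have $\rho_y=\omega_y+I(U_y;Y|U_0,S)$. Also,
\[
  I(U_y;Y|U_0,S)-I(U_y;U_z|U_0,S)\le I(U_y;Y|U,S)\le H(Y|U,S).
\]
Thus $\rho\le\Gamma+\omega_y$, and \eqref{eq:inner} implies
\[
  \Sigma\le\Gamma,\qquad\Sigma\le\Gamma+\omega_y-\omega_z,\qquad
  R_0+\Sigma\le\Gamma+\omega_y.
\]
Adding the last two inequalities gives
\begin{equation}\label{eq:R0}
  R_0\le2(\Gamma-\Sigma)+2I(U_0;Y)-I(U_0;S)-I(U_0;Z).
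\end{equation}

To bound $\Gamma$ we use a collision estimate familiar from universal hashing
\cite{BBCM}. Let $p$ be the law of $(V,L)$ given $U=u$. For fixed $(v,l)$, the
$p$-probability of $\{(v',l')\colon Av'+l'=Av+l\}$, averaged over $A$, is at most
$p(v,l)+1/q\le p(v)+1/q$. Two applications of Jensen's inequality give
\[
  H(AV+L|A,U=u)\ge-\E_p\bigl[\log(p(V)+1/q)\bigr]\ge H(V|U=u)-\epsilon,
\]
where $\epsilon\triangleq\log(1+16/q)<10^{-6}$. Conditioning on $A$ and on the
erasure indicator, which are part of $Z$ and independent of $U$, we conclude that
\[
  I(U;Z)\le\tfrac23H(C)+\log q-H(V|U)+\epsilon.
\]
Moreover, $H(Y|U)\le H(G,V|U)=H(V|U)+H(G)-I(G;V,U)$. With \eqref{eq:HS} and
$\tau\triangleq R^*+\epsilon-\Sigma$, these two bounds yield
\begin{equation}\label{eq:tau}
  0\le\Gamma-\Sigma\le\tau-I(G;V,U)-\tfrac23\bigl(3-H(C)\bigr).
\end{equation}
In particular, $I(G;V,U_0)\le\tau$. We now substitute into \eqref{eq:R0} the bounds
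\eqref{eq:tau}, \eqref{eq:HS}, and $I(U_0;Z)\ge\frac23I(U_0;C)$. Since $H(C)\le3$,
the result is
\begin{equation}\label{eq:Psi}
  R_0\le2\tau+\tfrac5{18}+H(G)-\Psi,\qquad
  \Psi\triangleq2H(Y|U_0)-H(S|U_0)-\tfrac23H(C|U_0).
\end{equation}

Let $\Psi^\circ$ be the value of $\Psi$ when the law of $(G,V,U_0)$ is replaced by
$P_G\times P_{VU_0}$. Conditioning on the three values of $G$ gives
\[
  \Psi^\circ-H(G)=\tfrac13\bigl[H(C_1,B|U_0)+H(C_2,B|U_0)-H(C_1,C_2,B|U_0)\bigr]
  +\tfrac23H(B|C,U_0)\ge0.
\]
The divergence of the true law from the product law is $I(G;V,U_0)\le\tau$, and
$H(C|U_0)$ is the same under both. By Lemma~\ref{lem:continuity},
\[
  |\Psi-\Psi^\circ|\le\bigl(4\log(24e)+2\log(16e)\bigr)\sqrt\tau\le36\sqrt\tau.
\]
Hence \eqref{eq:tau} and \eqref{eq:Psi} imply
\begin{equation}\label{eq:final}
  \tau\ge0,\qquad R_0\le\tfrac5{18}+2\tau+36\sqrt\tau.
\end{equation}
As $\tau$ is affine in the rates, \eqref{eq:final} defines a closed convex set of
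triples, which therefore contains $\set M$. If $\Sigma=R^*$, then
$\tau=\epsilon<10^{-6}$, and so $R_0<0.32$.
\end{IEEEproof}

\appendices

\section{Proof of Proposition~\ref{prp:cardinality}}\label{app:cardinality}

The Support Lemma \cite[Appendix~C]{EK} states that, given $t$ continuous functions
on a probability simplex, any mixture of points of the simplex can be replaced by a
mixture of at most $t$ points with the same $t$ averages.

By \eqref{eq:rewrite}, the right-hand sides of \eqref{eq:main} depend only on the
law of $(S,X,Z)$ and on the $2^K$ numbers $\phi(\A,U)$. For admissible $Q$, each of
these numbers is an average over $u$ of a continuous function of $Q_{SX|U=u}$.
Preserving them and $|\set X||\set S|-1$ entries of $Q_{SX}$ gives the first
cardinality bound. For general $Q$ we work with $Q_{SXZ|U=u}$. We preserve the same
$2^K$ numbers, $|\set X||\set S||\set Z|-1$ entries of $Q_{SXZ}$, and $H(Z|S,U,X)$.
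By \eqref{eq:D} this also preserves $D(Q)$, which gives the second bound.

For a fixed alphabet $\set U$, the admissible distributions form a compact set, and
so do the distributions supported where $P_S(s)W(z|x,s)>0$. On the latter set $D$
is continuous, and off it $D$ is infinite. Since $\Delta$ is jointly continuous,
the last two claims follow.

\section{Proof of Lemma~\ref{lem:continuity}}\label{app:continuity}

For an array $v=(v_{ab})$ with positive entries, put
$p_b(a)=v_{ab}^2/\sum_{a'}v_{a'b}^2$ and $h(v)=-\sum_{a,b}v_{ab}^2\log p_b(a)$. Then
$h(\sqrt P)=H_P(A|B)$ and $\partial h/\partial v_{ab}=-2v_{ab}\log p_b(a)$. The
function $\log^2t$ is concave for $t\ge e$, so
\[
  \sum_ap_b(a)\log^2\frac1{p_b(a)}\le\sum_ap_b(a)\log^2\frac e{p_b(a)}
  \le\log^2(em).
\]
Consequently $\|\nabla h(v)\|_2\le2\log(em)\|v\|_2$. The segment from $\sqrt P$ to
$\sqrt Q$ lies in the unit ball, whence
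\[
  |H_Q(A|B)-H_P(A|B)|\le2\log(em)\,\bigl\|\sqrt Q-\sqrt P\bigr\|_2
\]
for positive $P$ and $Q$, and by continuity for all $P$ and $Q$. It remains to note
that
\[
  \bigl\|\sqrt Q-\sqrt P\bigr\|_2^2=2-2\sum\sqrt{PQ}\le-2\ln\sum\sqrt{PQ}
  \le D(Q\|P)\ln2\le D(Q\|P),
\]
where the second inequality is Jensen's.

\section{Proof of Proposition~\ref{prp:finite}}\label{app:finite}

By Theorem~\ref{thm:exponent} and Proposition~\ref{prp:cardinality}, some $Q$ has
$D(Q)+\Delta(\R,Q)\le\eta$. The distribution $Q^\circ=P_S\,Q_{UX|S}\,W$ is
admissible, and $D(Q\|Q^\circ)\le\eta$. By \eqref{eq:rewrite}, each right-hand side
in \eqref{eq:main} is a signed sum of at most four entropies or conditional
entropies, each of a variable with at most $|\set X||\set S||\set Z|$ values.
Lemma~\ref{lem:continuity} therefore gives
\[
  \Delta(\R,Q^\circ)\le\eta+8\log(e|\set X||\set S||\set Z|)\sqrt\eta.
\]
Lemma~\ref{lem:reduce}, applied to $Q^\circ$, produces a point of the capacity
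region within this distance of $\R$.

\begin{thebibliography}{99}

\bibitem{LW} A.~Lapidoth and L.~Wang, ``The state-dependent semideterministic
broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013;
arXiv:1111.1144.

\bibitem{Marton} K.~Marton, ``A coding theorem for the discrete memoryless
broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, pp.~306--311, 1979.

\bibitem{GPBC} S.~I. Gel'fand and M.~S. Pinsker, ``Capacity of a broadcast channel
with one deterministic component,'' \emph{Probl. Inf. Transm.}, vol.~16, 1980.

\bibitem{Pinsker} M.~S. Pinsker, ``Capacity of noiseless broadcast channels,''
\emph{Probl. Inf. Transm.}, vol.~14, 1978.

\bibitem{EK} A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}.
Cambridge University Press, 2011.

\bibitem{BW} A.~Bracher and M.~Wigger, ``Feedback and partial message
side-information on the semideterministic broadcast channel,'' arXiv:1508.01880.

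\bibitem{GP} S.~I. Gel'fand and M.~S. Pinsker, ``Coding for channel with random
parameters,'' \emph{Probl. Control Inf. Theory}, vol.~9, pp.~19--31, 1980.

\bibitem{KFM} R.~Khosravi-Farsani and F.~Marvasti, ``Capacity bounds for multiuser
channels with non-causal channel state information at the transmitters,'' in
\emph{Proc. IEEE Inf. Theory Workshop}, 2011; arXiv:1102.3410.

\bibitem{HH} S.~Hajizadeh and G.~A. Hodtani, ``Three-receiver broadcast channel
with side information,'' arXiv:1212.3844.

\bibitem{HLL} M.~Huang, Y.~Liu, and Y.~Liu, ``Sub-optimality of Marton's inner
bound for the two-receiver broadcast channel,'' arXiv:2608.19869.

\bibitem{Arimoto} S.~Arimoto, ``On the converse to the coding theorem for discrete
memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, pp.~357--359, 1973.

\bibitem{DK} G.~Dueck and J.~K\"orner, ``Reliability function of a discrete
memoryless channel at rates above capacity,'' \emph{IEEE Trans. Inf. Theory},
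vol.~25, 1979.

\bibitem{TN} H.~Tyagi and P.~Narayan, ``The Gelfand-Pinsker channel: Strong
converse and upper bound for the reliability function,'' in \emph{Proc. IEEE Int.
Symp. Inf. Theory}, 2009; arXiv:0910.0653.

\bibitem{Oohama} Y.~Oohama, ``Strong converse exponent for state dependent channels
with full state information at the sender,'' arXiv:1603.06344.

\bibitem{GE} W.~Gu and M.~Effros, ``A strong converse for a collection of network
source coding problems,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2009.

\bibitem{TW} H.~Tyagi and S.~Watanabe, ``Strong converse using change of measure
arguments,'' arXiv:1805.04625.

\bibitem{TakW} D.~Takeuchi and S.~Watanabe, ``Tight exponential strong converse for
source coding problem with encoded side information,'' arXiv:2209.10275.

\bibitem{Wat} S.~Watanabe, ``Tight exponential strong converses for lossy source
coding with side-information and distributed function computation,''
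arXiv:2504.16380.

\bibitem{SS} Y.~Steinberg and S.~Shamai (Shitz), ``Achievable rates for the
broadcast channel with states known at the transmitter,'' in \emph{Proc. IEEE Int.
Symp. Inf. Theory}, 2005, pp.~2184--2188.

\bibitem{Edmonds} J.~Edmonds, ``Submodular functions, matroids, and certain
polyhedra,'' in \emph{Combinatorial Structures and Their Applications}. Gordon and
Breach, 1970.

\bibitem{NEC} C.~Nair, A.~El~Gamal, and Y.-K. Chia, ``An achievability scheme for
the compound channel with state noncausally available at the encoder,''
arXiv:1004.3427.

\bibitem{BBCM} C.~H. Bennett, G.~Brassard, C.~Cr\'epeau, and U.~M. Maurer,
``Generalized privacy amplification,'' \emph{IEEE Trans. Inf. Theory}, vol.~41,
1995.

\end{thebibliography}

\end{document}
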